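\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\up}{\upharpoonright}
\newcommand{\ma}{\mathrm{MA}}
\newcommand{\bb}{\mathfrak{b}_{\omega_1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\bl}{bl}

\begin{document}

\title[Martin's axiom and posets with ccc squares]{A short proof that Martin's axiom for posets with ccc squares is weaker than Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Peng's theorem that Martin's axiom does not follow from its restriction to posets all of whose finite powers are ccc. The proof directly yields the stronger version for posets with ccc squares, and it allows the continuum to be arbitrarily large.
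\end{abstract}

\maketitle

\section{Introduction}

Martin's axiom ($\ma$) \cite{MS} grew out of the iterated forcing by which Solovay and Tennenbaum \cite{ST} obtained a model of Suslin's hypothesis. Many of its applications involve only posets with some property stronger than the countable chain condition (ccc). This leads to restricted forms of the axiom (see \cite{KT} and the survey \cite{Bagaria}). Given a property $\Psi$ of posets, $\ma(\Psi)$ says:
\begin{itemize}
\item whenever $\mc P$ satisfies $\Psi$ and $\mc D$ is a family of fewer than $2^\omega$ dense subsets of $\mc P$, some filter meets every member of $\mc D$.
\end{itemize}
Thus $\ma$ is $\ma$(ccc). Call $\mc P$ \emph{squarely ccc} if $\mc P^2$ is ccc, and \emph{powerfully ccc} if $\mc P^n$ is ccc for all $n<\omega$. Then
\[
\ma\ \Longrightarrow\ \ma(\text{squarely ccc})\ \Longrightarrow\ \ma(\text{powerfully ccc}).
\]
Todorcevic raised the following problem.

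\begin{question}[\cite{Todorcevic}]
Are $\ma$ and $\ma$(powerfully ccc) equivalent?
\end{question}

Peng solved it by showing that even the first implication above cannot be reversed. Our purpose is to give a simpler proof of this result and of its version for a large continuum.

\begin{thm}[\cite{Peng}]\label{main}
It is consistent relative to {\rm ZFC} that $\ma$(squarely ccc) holds, $2^\omega=\omega_2$, and some product of two ccc posets is not ccc. In particular, neither $\ma$(powerfully ccc) nor $\ma$(squarely ccc) implies $\ma$.
\end{thm}

We keep the outline of \cite{Peng}. The two posets are, as in Galvin's example \cite{Galvin}, those of finite $0$-homogeneous and finite $1$-homogeneous sets for a coloring $\pi:[\omega_1]^2\to2$. A finite support iteration maintains a property of $\pi$, relative to a growing list of exceptions. When a ccc poset threatens the property, an uncountable antichain is added to its square. This device adapts the explicit contradiction method of Abraham and Shelah \cite{AS}.

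The simplification lies in the property maintained. Peng determines exactly which $n\times n$ matrices of colors occur in suitable uncountable families of $n$-tuples. For this he uses a tree of generic subsets of $\omega_1$, an equivalence relation on uncountable sets, and coherent sets of permitted matrices. A second preservation argument keeps the two posets ccc, and a refinement passes from finite powers to squares. This structure is generalized to higher arities in \cite{Peng2}. We replace it by three observations.
\begin{itemize}
\item It is enough to ask for matrices with constant rows. Such a request is a finite partial function $s$ from $\omega_1$ to $2$. We write $s\lhd t$ when $\pi$ grants the request $s$ against the domain of $t$.
\item An antichain in a square only imposes disjunctions ``request $c^0$ or request $c^1$'', and these are known before the antichain is added. Requests that obey the disjunctions can be combined by overwriting one with another (Lemma \ref{overwrite}).
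\item If $c^0\lhd c^1$, then the constant request made by a homogeneous set cannot contradict both $c^0$ and $c^1$ (Lemma \ref{oneterm}).
\end{itemize}
Patterns with constant rows are familiar from the theory of HFC spaces (see \cite{Juhasz}). Our notion of obeying is a variant of the \emph{autarkies} of propositional logic \cite{MSp}, whose closure under overwriting is well known (see \cite{Kullmann}). The two thinning arguments, Lemmas \ref{thin} and \ref{thin2}, adapt ideas from \cite[Sections 3 and 5]{Peng}, namely a descending sequence of indices and the use of $\bb$. No result of \cite{Peng} or \cite{Peng2} is assumed.

Section 2 fixes notation. Section 3 defines the property of $\pi$ and treats the individual steps of the iteration. Section 4 shows that the two posets remain ccc and proves Theorem \ref{main}. Section 5 supplies the one further lemma needed for a larger continuum.

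\section{Preliminary}

\emph{Almost all} means all but countably many. For sets of ordinals, $a<b$ means that $x<y$ for all $x\in a$ and $y\in b$. Two functions are \emph{compatible} if they agree on the intersection of their domains.

\begin{defn}
$\mathbb S$ is the set of finite partial functions from $\omega_1$ to $2$. For $s,t\in\mathbb S$, let
\[
s*t=s\cup\big(t\up(\dom t\setminus\dom s)\big).
\]
\end{defn}
The operation $*$ is associative. The value of $s_1*\dots*s_n$ at a point is given by the leftmost factor defined there.

We use the $\Delta$-system lemma and the basic theory of finite support iterations of ccc posets, including the fact that such iterations and their quotients by initial segments are ccc. We also use that $\ma+\neg\mathrm{CH}$ makes the product of any two ccc posets ccc. See \cite{Kunen} for background. The next fact is also standard.

\begin{fact}\label{many}
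If $\mc P$ is ccc, $\Gamma\subseteq\omega_1$ is uncountable and $p_\xi\in\mc P$ for $\xi\in\Gamma$, then some condition forces that $\{\xi\in\Gamma:p_\xi\in\dot G\}$ is uncountable.
\end{fact}
Indeed, otherwise the ccc gives one $\delta<\omega_1$ that is forced to bound this set, and any $p_\xi$ with $\xi>\delta$ forces the opposite.

\section{Iteration with constraints on a coloring}

The following definitions refer to a coloring $\pi:[\omega_1]^2\to2$, which will be chosen in Lemma \ref{cohen}.

\begin{defn}
For $s,t\in\mathbb S$, write $s\lhd t$ if $\dom s<\dom t$ and
\[
\pi(x,y)=s(x)\quad\text{for all }x\in\dom s\text{ and }y\in\dom t.
\]
\end{defn}
The values of $t$ play no role here. So
\begin{equation}\label{mono}
\text{if $s\lhd t$, $s'\subseteq s$ and $\dom t'\subseteq\dom t$, then $s'\lhd t'$.}
\end{equation}
Note also that $\emptyset\lhd\emptyset$.

\begin{defn}
\begin{enumerate}
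\item[(i)] A \emph{clause} is a pair $c=(c^0,c^1)$ of non-empty members of $\mathbb S$ with $c^0\lhd c^1$. Its \emph{terms} are $c^0$ and $c^1$, and its \emph{block} is $\bl(c)=\dom c^0\cup\dom c^1$.
\item[(ii)] A \emph{constraint} is an uncountable set $F$ of clauses such that $\bl(c)<\bl(d)$ or $\bl(d)<\bl(c)$ for all distinct $c,d\in F$. The terms and blocks of $F$ are those of its clauses.
\item[(iii)] $s\in\mathbb S$ \emph{obeys} $F$ if for every $c\in F$ whose block meets $\dom s$,
\[
\bl(c)\subseteq\dom s\quad\text{and}\quad(c^0\subseteq s\text{ or }c^1\subseteq s).
\]
\end{enumerate}
\end{defn}

\begin{lem}\label{overwrite}
If $s$ and $t$ obey $F$, then so does $s*t$. In particular, obeying $F$ is preserved by finite unions of functions with disjoint domains.
\end{lem}
\begin{proof}
Suppose $c\in F$ and $\bl(c)$ meets $\dom(s*t)$. If $\bl(c)$ meets $\dom s$, use that $s$ obeys $F$ and $s\subseteq s*t$. Otherwise use that $t$ obeys $F$ and has the same restriction to $\bl(c)$ as $s*t$.
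\end{proof}

We can now state the property to be maintained, together with the corresponding condition on posets.

\begin{defn}
Let $\mc C$ be a set of constraints. A sequence $\langle s_\xi:\xi\in\Gamma\rangle$ in $\mathbb S$, where $\Gamma\subseteq\omega_1$ is uncountable, is \emph{$\mc C$-admissible} if
\begin{itemize}
\item[(A1)] each $x<\omega_1$ belongs to $\dom s_\xi$ for only countably many $\xi$;
\item[(A2)] each $F\in\mc C$ is obeyed by $s_\xi$ for almost all $\xi$.
\end{itemize}
We write $\varphi(\mc C)$ if for every such sequence there are $\xi\neq\eta$ with $s_\xi\lhd s_\eta$.

A poset $\mc Q$ is \emph{$\mc C$-good} if for every such sequence and all $q_\xi\in\mc Q$ $(\xi\in\Gamma)$, there are $\xi\neq\eta$ such that $s_\xi\lhd s_\eta$ and $q_\xi$ is compatible with $q_\eta$.
\end{defn}

An uncountable subsequence of an admissible sequence is admissible. By Lemma \ref{overwrite}, if $\langle s_\xi\rangle$ and $\langle t_\xi\rangle$ are admissible and have the same index set, then $\langle s_\xi*t_\xi\rangle$ is admissible. In verifying $\varphi(\mc C)$ we may always reindex so that $\Gamma=\omega_1$.

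Admissibility also passes from a name to its possible values.

\begin{lem}\label{decide}
Suppose $\mc P$ is ccc, $\mc C$ is a set of constraints in the ground model, and $p$ forces that $\langle\dot s_\xi:\xi<\omega_1\rangle$ is $\mc C$-admissible. Suppose $\Gamma\subseteq\omega_1$ is uncountable and for $\xi\in\Gamma$, $p_\xi\leq p$ forces $\dot s_\xi=s_\xi$. Then $\langle s_\xi:\xi\in\Gamma\rangle$ is $\mc C$-admissible.
\end{lem}
\begin{proof}
Otherwise there is an uncountable $\Sigma\subseteq\Gamma$ such that the $s_\xi$ for $\xi\in\Sigma$ either have a common point in their domains or all fail to obey the same $F\in\mc C$. By Fact \ref{many}, some generic filter contains $p_\xi$ for uncountably many $\xi\in\Sigma$. It also contains $p$, which is a contradiction.
\end{proof}

This lemma takes care of the initial step, the good successor steps and the limit steps.

\begin{lem}\label{cohen}
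If $\pi$ is generic for the poset of finite partial functions from $[\omega_1]^2$ to $2$, then $\varphi(\emptyset)$ holds in $V[\pi]$.
\end{lem}
\begin{proof}
Let $p$ force that $\langle\dot s_\xi:\xi<\omega_1\rangle$ is $\emptyset$-admissible. Choose $p_\xi\leq p$ forcing $\dot s_\xi=s_\xi$, and a finite $a_\xi\supseteq\dom s_\xi$ with $\dom p_\xi\subseteq[a_\xi]^2$. Pass to an uncountable set of indices on which the $a_\xi$ form a $\Delta$-system with root $a$, the sets $a_\xi\setminus a$ are increasing, and $p_\xi\up[a]^2$ is constant. By Lemma \ref{decide} we may also assume that $\dom s_\xi\cap a=\emptyset$.

For indices $\xi<\eta$, the condition $p_\xi\cup p_\eta$ colors no pair $\{x,y\}$ with $x\in\dom s_\xi$ and $y\in\dom s_\eta$. So it has an extension forcing $\dot s_\xi\lhd\dot s_\eta$.
\end{proof}

From now on $\pi$ belongs to the ground model.

\begin{lem}\label{good}
A $\mc C$-good poset is ccc and forces $\varphi(\mc C)$.
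\end{lem}
\begin{proof}
For the ccc, apply the definition with all $s_\xi=\emptyset$. Now let $p$ force that $\langle\dot s_\xi:\xi<\omega_1\rangle$ is $\mc C$-admissible, and choose $p_\xi\leq p$ forcing $\dot s_\xi=s_\xi$. By Lemma \ref{decide} and goodness, there are $\xi\neq\eta$ such that $s_\xi\lhd s_\eta$ and $p_\xi,p_\eta$ have a common extension. This extension forces $\dot s_\xi\lhd\dot s_\eta$.
\end{proof}

\begin{lem}\label{limit}
Let $\langle\mc P_\alpha:\alpha\leq\nu\rangle$ be a finite support iteration of ccc posets of limit length. For $\alpha<\nu$, let $\dot{\mc C}_\alpha$ be a $\mc P_\alpha$-name for a set of constraints such that $\mc P_\alpha$ forces $\varphi(\dot{\mc C}_\alpha)$. Then $\mc P_\nu$ forces $\varphi(\bigcup_{\alpha<\nu}\dot{\mc C}_\alpha)$.
\end{lem}
\begin{proof}
Let $p$ force that $\langle\dot s_\xi:\xi<\omega_1\rangle$ is admissible for the union, and choose $p_\xi\leq p$ forcing $\dot s_\xi=s_\xi$. Find an uncountable $\Gamma$ and $\delta<\nu$ such that the supports of the $p_\xi$, $\xi\in\Gamma$, form a $\Delta$-system with root contained in $\delta$. By Fact \ref{many}, take a $\mc P_\delta$-generic $G$ for which
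\[
\Sigma=\{\xi\in\Gamma:p_\xi\up\delta\in G\}
\]
is uncountable.

In $V[G]$, Lemma \ref{decide} for the ccc quotient $\mc P_\nu/G$ shows that $\langle s_\xi:\xi\in\Sigma\rangle$ is $\mc C_\delta$-admissible. So $s_\xi\lhd s_\eta$ for some $\xi\neq\eta$ in $\Sigma$. The conditions $p_\xi$ and $p_\eta$ are compatible below $\delta$ and have disjoint supports from $\delta$ on. Hence they have a common extension, and it forces $\dot s_\xi\lhd\dot s_\eta$.
\end{proof}

If a ccc poset is not good, we can destroy the ccc of its square at the cost of one new constraint.

\begin{lem}\label{square}
Assume $\varphi(\mc C)$, and let $\mc Q$ be ccc but not $\mc C$-good. Then there is a constraint $F$ such that
\begin{itemize}
\item[(i)] each member of $\mc C$ is obeyed by almost all terms of $F$;
\item[(ii)] for every uncountable $F'\subseteq F$, some $(\mc C\cup\{F'\})$-good poset of size $\omega_1$ forces that $\mc Q^2$ is not ccc.
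\end{itemize}
\end{lem}
\begin{proof}
Fix a $\mc C$-admissible sequence $\langle t_\xi\rangle$ and conditions $q_\xi$ witnessing that $\mc Q$ is not good. Since $\mc Q$ is ccc and $\emptyset\lhd\emptyset$, almost all $t_\xi$ are non-empty. For every $\delta<\omega_1$, the non-empty $t_\xi$ with domain disjoint from $\delta$ form an admissible sequence, so by $\varphi(\mc C)$ two of them form a clause. By recursion we obtain a constraint $F$ whose terms are among the $t_\xi$. Then (i) follows from (A2).

For each term $t$ of $F$, pick $\xi$ with $t=t_\xi$ and put $q(t)=q_\xi$. Thus
\begin{equation}\label{incomp}
\text{if $t\lhd t'$ are terms of $F$, then $q(t)$ and $q(t')$ are incompatible.}
\end{equation}

Given $F'$, let $\mc R$ consist of the finite $r\subseteq F'$ such that
\[
c^0\lhd d^0\text{ or }c^1\lhd d^1\quad\text{whenever $c,d\in r$ and }\bl(c)<\bl(d),
\]
ordered by reverse inclusion.\medskip

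\textbf{Claim.} $\mc R$ is $(\mc C\cup\{F'\})$-good.

\begin{proof}[Proof of Claim]
Let $\langle s_\xi\rangle$ be $(\mc C\cup\{F'\})$-admissible and let $r_\xi\in\mc R$. We may assume that the $r_\xi$ form a $\Delta$-system with root $r$. Put
\[
v_\xi=\bigcup\{c^0\cup c^1:c\in r_\xi\setminus r\}\quad\text{and}\quad w_\xi=s_\xi*v_\xi.
\]
The $v_\xi$ have pairwise disjoint domains and obey $F'$. By (i) and Lemma \ref{overwrite}, each member of $\mc C$ is obeyed by almost all of them. So $\langle v_\xi\rangle$, and hence $\langle w_\xi\rangle$, is $(\mc C\cup\{F'\})$-admissible. Discard countably many indices so that every $w_\xi$ obeys $F'$.

By $\varphi(\mc C)$ there are $\xi\neq\eta$ with $w_\xi\lhd w_\eta$. Then $s_\xi\lhd s_\eta$ by \eqref{mono}. Let $c\in r_\xi\setminus r$ and $d\in r_\eta\setminus r$. As $\bl(c)\subseteq\dom w_\xi$ and $w_\xi$ obeys $F'$, there is $i<2$ with $c^i\subseteq w_\xi$. As $\dom d^i\subseteq\dom w_\eta$, \eqref{mono} gives $c^i\lhd d^i$. So $r_\xi\cup r_\eta\in\mc R$.
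\end{proof}

In particular $\mc R$ is ccc. By Fact \ref{many} applied to the singletons, some $r^*\in\mc R$ forces that $\bigcup\dot G$ is uncountable. By \eqref{incomp}, $r^*$ forces that the pairs $(q(c^0),q(c^1))$ for $c\in\bigcup\dot G$ form an uncountable antichain of $\mc Q^2$. The part of $\mc R$ below $r^*$ is still good, so it witnesses (ii).
\end{proof}

\section{Two ccc posets with a non-ccc product}

\begin{defn}
For $l<2$, let $\mc H_l$ be the set of finite $a\subseteq\omega_1$ such that $\pi$ is constantly $l$ on $[a]^2$, ordered by reverse inclusion.
\end{defn}

The pairs $(\{x\},\{x\})$ for $x<\omega_1$ form an antichain of $\mc H_0\times\mc H_1$. To see that each factor stays ccc, we will extend constant functions on homogeneous sets to an admissible sequence. A single clause is never an obstacle.

\begin{lem}\label{oneterm}
Let $a\in\mc H_l$ and let $h$ be the constant function on $a$ with value $l$. Then every clause $c$ has a term compatible with $h$.
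\end{lem}
\begin{proof}
If $c^0$ is not compatible with $h$, then $c^0(x)=1-l$ for some $x\in a$. As $c^0\lhd c^1$, we have $\pi(x,y)=1-l$ for all $y\in\dom c^1$. So $a$ is disjoint from $\dom c^1$.
\end{proof}

To handle many constraints together, we make each one obey the earlier ones and be sparser than them.

\begin{defn}
Let $\mc C=\{F_\beta:\beta\in I\}$ be a family of constraints indexed by a set of ordinals. Let $\langle b^\beta_\xi:\xi<\omega_1\rangle$ list the blocks of $F_\beta$ in increasing order, and let $X_\beta$ be their union. Call $\mc C$ a \emph{system} if for all $\alpha<\beta$ in $I$,
\begin{itemize}
\item[(S1)] almost all terms of $F_\beta$ obey $F_\alpha$;
\item[(S2)] $b^\alpha_\xi<b^\beta_\xi$ for almost all $\xi$.
\end{itemize}
A set $A\subseteq\omega_1$ is \emph{thin} if $A\cap X_\beta$ is uncountable for only finitely many $\beta\in I$. We write $\psi(\mc C)$ if every uncountable family of pairwise disjoint finite subsets of $\omega_1$ has an uncountable subfamily with thin union.
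\end{defn}

A system remains a system in every ccc extension. Property $\psi$ needs no preservation argument, because of the next lemma.

\begin{lem}\label{thin}
If $\mc C=\{F_\beta:\beta\in I\}$ is a system and $|I|\leq\omega_1$, then $\psi(\mc C)$ holds.
\end{lem}
\begin{proof}
First let $K\subseteq I$ be countable. Choose $\delta<\omega_1$ such that $b^\alpha_\xi<b^\beta_\xi$ for all $\alpha<\beta$ in $K$ and all $\xi\geq\delta$. Let $x$ lie outside the countable set $\bigcup\{b^\beta_\xi:\beta\in K,\ \xi<\delta\}$. If $x\in b^\alpha_\xi\cap b^\beta_\eta$ with $\alpha<\beta$ in $K$, then $b^\alpha_\eta$ lies below $x$, and so $\eta<\xi$. Since there is no infinite descending sequence of ordinals, $x\in X_\beta$ for only finitely many $\beta\in K$.

Now write $I$ as an increasing union of countable sets $K_\nu$, $\nu<\omega_1$. By the previous paragraph, from any uncountable family of pairwise disjoint finite sets we can choose distinct members $a_\nu$, $\nu<\omega_1$, such that
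\[
e_\nu=\{\beta\in K_\nu:a_\nu\cap X_\beta\neq\emptyset\}
\]
is finite. Take an uncountable $\Gamma$ such that the $e_\nu$, $\nu\in\Gamma$, form a $\Delta$-system with root $e$. If $\beta\in I\setminus e$, then $\beta\in K_\nu\setminus e_\nu$ for almost all $\nu\in\Gamma$, and $a_\nu\cap X_\beta=\emptyset$ for these $\nu$. So $\bigcup_{\nu\in\Gamma}a_\nu$ is thin.
\end{proof}

\begin{lem}\label{ccc}
If $\mc C=\{F_\beta:\beta\in I\}$ is a system satisfying $\varphi(\mc C)$ and $\psi(\mc C)$, then $\mc H_0$ and $\mc H_1$ are ccc.
\end{lem}
\begin{proof}
Let $a_\xi$, $\xi<\omega_1$, be distinct members of $\mc H_l$. We look for two whose union is in $\mc H_l$. After passing to a $\Delta$-system and deleting its root, we may assume that they are pairwise disjoint. By $\psi(\mc C)$ we may assume that their union $A$ is thin. Let $\beta_1<\dots<\beta_k$ be the indices $\beta$ for which $A\cap X_\beta$ is uncountable.

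Let $h_\xi$ be the constant function on $a_\xi$ with value $l$. For $1\leq i\leq k$, consider the finitely many clauses of $F_{\beta_i}$ whose blocks meet $a_\xi$. Let $v^i_\xi$ be the union of all their terms. By Lemma \ref{oneterm}, choose from each of these clauses one term compatible with $h_\xi$, and let $u^i_\xi$ be the union of the chosen terms. Put
\[
s_\xi=u^k_\xi*\dots*u^1_\xi*h_\xi*v^1_\xi*\dots*v^k_\xi.
\]
Then $h_\xi\subseteq s_\xi$. It suffices to show that $\langle s_\xi:\xi<\omega_1\rangle$ is $\mc C$-admissible. For then $\varphi(\mc C)$ and \eqref{mono} give $\xi\neq\eta$ with $h_\xi\lhd h_\eta$, and so $a_\xi\cup a_\eta\in\mc H_l$.

A point lies in at most one $a_\xi$ and in at most one block of each $F_{\beta_i}$, and a block meets only finitely many $a_\xi$. This gives (A1).

For (A2), fix $\beta\in I$. By (S1), (A1) and the choice of the $\beta_i$, almost all $\xi$ satisfy the following.
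\begin{itemize}
\item[(a)] If $\alpha<\alpha'$ are in $\{\beta,\beta_1,\dots,\beta_k\}$, $c\in F_{\alpha'}$ and $\bl(c)$ meets $\dom s_\xi$, then both terms of $c$ obey $F_\alpha$.
\item[(b)] If $a_\xi$ meets $X_\beta$, then $\beta\in\{\beta_1,\dots,\beta_k\}$.
\end{itemize}
Fix such a $\xi$, and let $j$ be the number of $i$ with $\beta_i\leq\beta$. For $i>j$, the functions $u^i_\xi$ and $v^i_\xi$ obey $F_\beta$ by (a) and Lemma \ref{overwrite}. By the same lemma, it remains to check that
\[
w=u^j_\xi*\dots*u^1_\xi*h_\xi*v^1_\xi*\dots*v^j_\xi
\]
obeys $F_\beta$, where $w=h_\xi$ if $j=0$.

Suppose $c\in F_\beta$ and $\bl(c)$ meets $\dom w$. The set $\dom w$ is the union of $a_\xi$ and the blocks $\bl(d)$ that meet $a_\xi$, for $d\in F_{\beta_i}$ and $i\leq j$. If $\bl(c)$ meets such a block $\bl(d)$, then it contains $\bl(d)$. Indeed, either $\beta_i=\beta$ and $c=d$, or $\beta_i<\beta$ and the terms of $c$ obey $F_{\beta_i}$ by (a). So in every case $\bl(c)$ meets $a_\xi$. By (b), $\beta=\beta_j$. Therefore $\bl(c)\subseteq\dom v^j_\xi\subseteq\dom w$, and a term of $c$ is contained in $u^j_\xi\subseteq w$.
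\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa=\omega_2$ and start with a model of $\kappa^{<\kappa}=\kappa$. Add $\pi$ as in Lemma \ref{cohen}. The resulting model $V_0$ satisfies $\kappa^{<\kappa}=\kappa$ and $\varphi(\emptyset)$.

Over $V_0$ we build a finite support iteration $\langle\mc P_\alpha:\alpha\leq\kappa\rangle$ whose iterands are ccc and have size $<\kappa$. Write $V_\alpha$ for the extension by $\mc P_\alpha$. At some stages $\beta$ we also record a constraint $F_\beta\in V_\beta$. Let $\mc C_\alpha\in V_\alpha$ be the family of constraints recorded before stage $\alpha$. We maintain that
\[
V_\alpha\models\text{``$\mc C_\alpha$ is a system and $\varphi(\mc C_\alpha)$ holds''}.
\]
Lemma \ref{limit} ensures this at limit stages.

The usual bookkeeping presents a poset $\mc Q\in V_\alpha$ of size $<\kappa$ at each stage $\alpha<\kappa$, in such a way that every poset in $V_\kappa$ on an ordinal $<\kappa$ is presented cofinally often. Working in $V_\alpha$, we distinguish three cases.
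\begin{itemize}
\item[(i)] If $\mc Q$ is $\mc C_\alpha$-good, force with $\mc Q$.
\item[(ii)] If $\mc Q$ is ccc but not $\mc C_\alpha$-good, take $F$ from Lemma \ref{square}. Since $|\mc C_\alpha|\leq\omega_1$, diagonalization gives $g:\omega_1\to\omega_1$ such that for each $F_\beta\in\mc C_\alpha$, $\max b^\beta_\xi<g(\xi)$ for almost all $\xi$. Record an uncountable $F_\alpha\subseteq F$ whose $\xi$th block lies above $g(\xi)$ for all $\xi$. Force with the poset given by Lemma \ref{square}(ii) for $F'=F_\alpha$.
\item[(iii)] If $\mc Q$ is not ccc, force trivially.
\end{itemize}
In case (ii), $\mc C_{\alpha+1}$ is a system by Lemma \ref{square}(i) and the choice of $g$. In the other cases $\mc C_{\alpha+1}=\mc C_\alpha$. In all cases the iterand is $\mc C_{\alpha+1}$-good, so it is ccc and forces $\varphi(\mc C_{\alpha+1})$ by Lemma \ref{good}. This completes the construction.

By Lemmas \ref{thin} and \ref{ccc}, $\mc H_0$ and $\mc H_1$ are ccc in $V_\alpha$ for every $\alpha<\kappa$. An antichain of size $\omega_1$ in $V_\kappa$ would belong to one of these models. So both posets are ccc in $V_\kappa$, while their product is not.

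In $V_\kappa$, let $\mc Q$ be squarely ccc and let $\mc D$ be a family of fewer than $\kappa$ dense sets. We look for a filter meeting them. By passing to an elementary substructure of $(\mc Q,\leq,D)_{D\in\mc D}$, whose square is again ccc, we may assume that $\mc Q$ is a poset on an ordinal $<\kappa$. Then $\mc Q$ is presented at a stage $\alpha$ with $\mc D\in V_\alpha$. Cases (ii) and (iii) would leave an uncountable antichain in $\mc Q^2$. So case (i) occurred, and it added the required filter.

Applied to Cohen forcing, this shows that $2^\omega\geq\kappa$, and counting names gives $2^\omega\leq\kappa$. Thus $V_\kappa$ satisfies $\ma$(squarely ccc) and $2^\omega=\kappa$. Since $\kappa>\omega_1$, the posets $\mc H_0$ and $\mc H_1$ show that $\ma$ fails.
\end{proof}

\section{Making the continuum large}

Recall that $\bb$ is the least size of a family of functions from $\omega_1$ to $\omega_1$ that has no upper bound modulo countable sets. A ccc forcing does not decrease $\bb$, since every name for such a function is forced to lie below a single ground model function.

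The restriction to $\kappa=\omega_2$ was needed twice above: to find $g$ and to apply Lemma \ref{thin}. The function $g$ exists whenever $|\mc C_\alpha|<\bb$. To extend Lemma \ref{thin} to such systems, we impose one more condition on $\{F_\beta:\beta\in I\}$.
\begin{itemize}
\item[(S3)] For each $\beta\in I$, the set $E_\beta=\{\alpha\in I:\alpha\leq\beta\text{ and }|X_\alpha\cap X_\beta|=\omega_1\}$ is finite.
\end{itemize}

\begin{lem}\label{thin2}
If $\mc C=\{F_\beta:\beta\in I\}$ is a system satisfying {\rm(S3)} and $|I|<\bb$, then $\psi(\mc C)$ holds.
\end{lem}
\begin{proof}
Thin sets are closed under subsets and finite unions. We may fix the size of the finite sets in $\psi(\mc C)$ and treat one coordinate at a time. So it suffices to find an uncountable thin subset of a given uncountable $A\subseteq\omega_1$.

Let $J=\{\beta\in I:|A\cap X_\beta|=\omega_1\}$. If $J$ is countable, apply Lemma \ref{thin} to $\{F_\beta:\beta\in J\}$ and the singletons from $A$. Otherwise choose distinct $\beta_\nu\in J$, $\nu<\omega_1$, such that the sets $E_{\beta_\nu}$ form a $\Delta$-system with root $E$.

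Let $\alpha\in I\setminus E$. If $X_\alpha\cap X_{\beta_\nu}$ is uncountable, then $\alpha\in E_{\beta_\nu}$ or $\beta_\nu\in E_\alpha$, and this happens for only finitely many $\nu$. Since $|I|<\bb$, there is therefore $f:\omega_1\to\omega_1$ such that for each $\alpha\in I\setminus E$,
\[
X_\alpha\cap X_{\beta_\nu}\subseteq f(\nu)\quad\text{for almost all }\nu.
\]
Choose distinct $x_\nu\in(A\cap X_{\beta_\nu})\setminus f(\nu)$. Then $\{x_\nu:\nu<\omega_1\}$ has countable intersection with $X_\alpha$ for every $\alpha\in I\setminus E$, so it is thin.
\end{proof}

\begin{thm}[\cite{Peng}]\label{large}
If $\kappa^{<\kappa}=\kappa=\bb$, then in some ccc extension $\ma$(squarely ccc) holds, $2^\omega=\kappa$, and some product of two ccc posets is not ccc.
\end{thm}
\begin{proof}
Carry out the construction in the proof of Theorem \ref{main} for this $\kappa$, maintaining (S3) as well. For $\alpha<\kappa$ we have $|\mc C_\alpha|<\kappa\leq\bb$ in $V_\alpha$. So the function $g$ of case (ii) exists, and $\psi(\mc C_\alpha)$ holds by Lemma \ref{thin2}. In case (ii), before choosing $F_\alpha$, use $\psi(\mc C_\alpha)$ to shrink $F$ so that the union of its blocks is thin. Then $\mc C_{\alpha+1}$ satisfies (S3). The verification in $V_\kappa$ is the same, with Lemma \ref{thin2} in place of Lemma \ref{thin}.
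\end{proof}

Over a model of GCH, the hypothesis of Theorem \ref{large} can be forced for any regular $\kappa\geq\omega_2$ without collapsing cardinals \cite{CS}. So the continuum can be arbitrarily large.

\section{Closing remarks}

The square enters the proof at one point. Lemma \ref{oneterm} requires $c^0\lhd c^1$, and by \eqref{incomp} this makes $q(c^0)$ and $q(c^1)$ incompatible. They cannot be merged into one condition of $\mc Q$, so the antichain of Lemma \ref{square} lies in $\mc Q^2$.

Peng \cite[Sections 6.2--6.4]{Peng} also builds models with additional features, for example one in which finite support iterations of powerfully ccc posets are powerfully ccc. We have not treated these variants.

\end{document}
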